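\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\occ}{\operatorname{occ}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cnt}{\operatorname{cnt}}
\newcommand{\D}{\mathcal D}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\lf}{\log^{(4)}n}
\renewcommand{\epsilon}{\varepsilon}

\title{Fast Substring Search in Compact Space, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A text of $n$ symbols over an alphabet of size $\sigma$ can be indexed in
$O(n\log\sigma)$ bits so that the occurrences of a pattern of length $m$ are
counted in time $O(m/\log_\sigma n+\log^\epsilon n)$. The additive term dates
from the compressed suffix arrays of 2000.

We reduce it to $O(\log\log\log\log n)$, in the same space and for every text,
for \emph{weak} searches, where the pattern is promised to occur. The index
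returns the suffix array interval of the pattern. Within the same bounds it
also recognises absent patterns, with one-sided error $1/\log^c n$ for any
constant $c$. With a factor $\log\log n$ more space it makes no errors at all.
Some relaxation is necessary: in $O(n)$ bits, even an error probability of
$2^{-\log^\epsilon n}$ forces $\Omega(\log\log\log n)$ cell probes on binary
texts.

Applications include error-free reporting of occurrences in compact space and
counting of pairs that satisfy two prefix conditions.
\end{abstract}

\section{Introduction}

The subject of this paper is \emph{substring search}. A static text $T$ of $n$
symbols over an alphabet of size $\sigma$ must be stored so that, given a
pattern $P$ of $m$ symbols, we can find the lexicographic ranks of the suffixes
of $T$ that start with $P$. These ranks form an interval, whose length is the
number of occurrences. The text occupies $n\log\sigma$ bits, and reading a
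pattern packed into machine words takes time $O(1+m/\log_\sigma n)$. We ask how
closely an index can approach both quantities at once.

Known indexes attain one or the other. \emph{Compact} indexes, of
$O(n\log\sigma)$ bits, were introduced by Ferragina and Manzini~\cite{FM} and by
Grossi and Vitter~\cite{GV}. The latter answers in time
$O(m/\log_\sigma n+\log^\epsilon n)$ for any constant $\epsilon>0$. Its
construction has since been accelerated~\cite{KK23}, but to our knowledge the
additive term has not been improved for binary texts. Optimal query time is
possible with more space, using for instance the constant-time suffix array of
Rao~\cite{Rao}, which takes $O(n\log^\epsilon n)$ bits on binary texts.

For sets of strings, Belazzougui, Boldi, Pagh and Vigna~\cite{BBPV10} showed
that much is gained by first solving the \emph{weak} problem, in which the
query is promised to have a match. We follow their approach for substrings.
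Write $\lf$ for $\log\log\log\log n$. We obtain worst-case query time
\[
O(m/\log_\sigma n+\lf)
\]
with each of the following guarantees:
\begin{itemize}
\item in $O(n\log\sigma)$ bits, the answer is correct whenever $P$ occurs
(Theorem~\ref{thm:weak});
\item in $O(n\log\sigma)$ bits, moreover, an absent pattern is recognised with
probability at least $1-1/\log^c n$, for any constant $c$
(Theorem~\ref{thm:mc});
\item in $O(n\log\sigma\log\log n)$ bits, every answer is correct
(Theorem~\ref{thm:exact}).
\end{itemize}
The time is optimal as soon as the pattern fills $\lf$ words. No compact index
can achieve it without errors (Theorem~\ref{thm:lower}).

\paragraph{Motivation for weak searches.}
The usual way to check a candidate match is to fetch its position from the
suffix array and compare with the text. This step is provably slow. Building on
work of Gr{\o}nlund and Larsen~\cite{GL}, Kempa and Kociumaka~\cite{KK26a} showed
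that a suffix array access needs $\Omega(\log\log n/\log\log\log n)$ probes in
$n(\log\log n)^{O(1)}$ bits. Our indexes are faster than that, so they must find
and check a match without learning where it is. It helps to treat finding and
checking as separate tasks.

\paragraph{Technical overview.}
Substrings with many occurrences are few, and their answers can be listed. The
others, which we call rare, have polylogarithmically many occurrences, and
tables can search among those. The difficulty is to find where the prefixes of
$P$ become rare.

View a window $T[a\dd b)$ as a point $(a,b)$ of the plane. The rare windows lie
on one side of a monotone staircase of length $O(n)$. We round \emph{both} ends
of the pattern inwards to a grid of step $g$. Only about $nG/g^2$ grid points
lie within distance $G$ of the staircase, so we can store directions at all of
them even when $G$ is a power of $g$ greater than one. A doubly exponential
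sequence of steps therefore suffices. It has $O(\log\log\log n)$ terms, and we
binary search over them.

To check a match, we store excerpts of the text at points of the staircase.
Long excerpts are stored at few points, and every pattern contains a point
whose excerpt covers it.

\paragraph{Comparison to related results.}
The space-optimal structure of~\cite{BBPV10}, applied to the suffixes of a
binary text cut at polylogarithmic length, takes $O(n\log\log n)$ bits and has
additive term $O(\log\log n)$. That space is necessary for arbitrary sets of
strings~\cite{BBPV10}. We improve both bounds by using the overlap between
suffixes.

The time $\log^\epsilon n$ has recently been improved in compact space for
\emph{inverse} suffix array queries, by Thankachan~\cite{Tha} and then by Kempa
and Kociumaka~\cite{KK26b}, who reached constant time. Those queries start from
a text position, which a pattern does not supply.

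Several ingredients are borrowed. Rounding the length of a prefix comes
from~\cite{ABR,BBPV10}, and binary search over the rounding step from
Mortensen, Pagh and P\u{a}tra\c{s}cu~\cite{MPP}. Our grids are aligned by the
synchronizing sets of~\cite{KK19}. Searching small sets through tables is
standard; see~\cite{GORR}. Our choice of excerpts adapts the 2-fattest numbers
of~\cite{BBPV09}. The lower bound uses cell sampling~\cite{Sie,PTW}, and its
closest precedent is~\cite{GL}.

\paragraph{Applications.}
In compact space and without errors, all $\occ$ occurrences can be reported in
expected time $O(m/\log_\sigma n+\lf+\occ\cdot\log^\epsilon n)$. Our bounds also
carry over to counting the pairs in a relation that satisfy a prefix condition
on each of two attributes.

\paragraph{Our contributions.}
The main result is the compact index with additive term $\lf$, and the rounding
of both ends that makes it possible. The second is the checking of a match in
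optimal time without a suffix array. The lower bound explains why we offer a
choice between a small error probability and a little more space.

\section{Notation and tools}
\label{sec:tools}

Positions start from $0$, logarithms are binary, and $n$ is sufficiently large.
A \emph{window} is an interval $[a\dd b)$ of text positions; it inherits the
attributes of the string $T[a\dd b)$. The \emph{range} of $P$ is the interval of
the ranks of the nonempty suffixes of $T$ with prefix $P$, and $\occ(P)$ is its
length. For an absent pattern the correct answer is just ``absent''.

\smallskip\noindent\textbf{Model.}
We use the word RAM with words of $w=\Theta(\log n)$ bits, and assume
$2\le\sigma\le n^{O(1)}$. Space bounds count everything a query reads. A
function from $(\log n)/2$ bits to $O(w)$ bits can be tabulated in $o(n)$ bits;
we call this a \emph{table}. We do not study construction time.

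\smallskip\noindent\textbf{Larger alphabets.}
Replace the symbol with binary digits $c_1\cdots c_d$, where
$d=\lceil\log\sigma\rceil$, by $110c_10c_2\cdots0c_d0$. The new text has
$O(n\log\sigma)$ bits, and $11$ occurs exactly at the starts of the code words.
The suffixes starting there are the $n$ largest and keep their order, so the
ranges of nonempty patterns are shifted by a fixed amount. Tables encode a
pattern in time $O(1+m/\log_\sigma n)$. Hence all proofs may assume that $T$ is
binary.

\smallskip\noindent\textbf{Parameters.}
Let $L$ and $s$ be the powers of two with
\[
\log^2n\le L<2\log^2n,\qquad
\tfrac1{16}\log\log n<s\le\tfrac18\log\log n,
\]
and let $Z=L^4$ and $\tau=\lfloor(\log n)/10\rfloor$. Note that $s=\Theta(\log L)$
and $2^s\le\log^{1/8}n$.

\smallskip\noindent\textbf{Long patterns.}
For every constant $\epsilon>0$ there is an index of $O(n)$ bits that returns
the range of any pattern in time $O(m/w+\log^\epsilon n)$, and any suffix array
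entry in time $O(\log^\epsilon n)$~\cite{GV,KK23}. We use it when $m>L$, where
its time is $O(m/w)$. From now on, $m\le L$.

\smallskip\noindent\textbf{Fingerprints.}
Let $\val(Q)$ be the number with binary representation $Q$.
Following~\cite{KR}, the fingerprint of $Q$ is $(|Q|,\val(Q)\bmod p)$. We fix a
prime $p$ of $O(\log n)$ bits under which the substrings of $T$ of length at
most $L$ have distinct fingerprints. It exists because each of the $O(n^2L)$
pairs of equal length excludes at most $L$ primes. In time $O(1+m/w)$ we compute
the residues of the prefixes of $P$ that end at word boundaries. With stored
powers of two, these give the fingerprint of any substring of $P$ in constant
time.

\smallskip\noindent\textbf{Storing functions.}
By minimal perfect hashing~\cite{HT}, a function from $N$ fingerprints to values
of $r\le w$ bits can be stored in $O(Nr+w)$ bits and evaluated in constant time.
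Outside its domain the result is arbitrary.

\smallskip\noindent\textbf{Markers.}
Kempa and Kociumaka~\cite{KK19} prove that there is a set
$S\subseteq[0\dd n-2\tau]$ of size $O(n/\tau)$ with two properties:
\begin{itemize}
\item whether $i\in S$ depends only on $T[i\dd i+2\tau)$;
\item if $i+3\tau-1\le n$ and $S\cap[i\dd i+\tau)=\emptyset$, then
$T[i\dd i+3\tau-1)$ has a period at most $\tau/3$.
\end{itemize}
We call the strings $T[i\dd i+2\tau)$ with $i\in S$ \emph{markers}. They occur
exactly at the positions of $S$. A table on $3\tau$ bits examines $\tau$ offsets
at once, so the first marker in $P$ is found in time $O(1+m/w)$.

\smallskip\noindent\textbf{Common and rare strings.}
A substring of $T$ is \emph{common} if it has length at most $L$ and either
occurs at least $Z$ times or contains no marker. The other substrings are
\emph{rare}. Substrings of a common string are common. A rare string of length
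at most $L$ contains a marker and occurs fewer than $Z$ times.

Let $e(a)$ be the least $b$ such that $T[a\dd b)$ is rare, or $n+1$ if there is
none. A window containing a rare window is rare, so $e$ is nondecreasing.

\begin{lemma}
\label{lem:common}
There are $O(n/L^3)$ common strings.
\end{lemma}
\begin{proof}
For each length, at most $n/Z$ strings occur $Z$ times or more. In a substring
without markers, every window of length $3\tau-1$ has a period at most $\tau/3$.
Two strings of this length, with periods $d,d'\le\tau/3$, cannot differ only in
their last bit: both last bits equal the bit $d+d'$ places earlier. So a
substring without markers is determined by its length and its first $3\tau$
bits. There are at most $(L+1)n^{0.3}$ of them.
\end{proof}

\noindent\textbf{The dictionary.}
Let $\D$ consist of the substrings of $T$ of length at most $L$ that have the
form $XCY$, with $C$ common and $|X|,|Y|\le s$. By Lemma~\ref{lem:common},
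$|\D|=O(n/L^2)$. We keep $\D$ in a static hash table~\cite{FKS} indexed by
fingerprints. An entry holds the string, its range, a flag telling whether it
is common, and $O(1)$ pointers. This takes $O(L)$ bits per entry and $o(n)$ in
total.

Given its fingerprint, a substring of $T$ is looked up in constant time. An
arbitrary string $Q$ is looked up exactly in time $O(1+|Q|/w)$, by comparing it
with the entry found. Every search begins by looking up $P$.

\section{From patterns to heads}
\label{sec:heads}

In this section and the next two, $P$ occurs in $T$, has length $m\le L$, and is
not in $\D$. In particular it is rare. Our first goal is to discard fewer than
$s$ initial bits of $P$ and find the shortest rare prefix of what remains.

\subsection{Anchors and cores}

Define the grid steps $g_i$ by
\[
u_0=1,\qquad r_i=1+\lfloor u_i^{1/8}\rfloor,\qquad u_{i+1}=r_iu_i,\qquad
g_i=su_i,
\]
and let $K$ be the first index with $g_K>L$. Since
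$u_{i+1}\ge\max\{2u_i,u_i^{9/8}\}$, we have $K=O(\log\log L)$ and
$\log K=O(\lf)$. For $i<K$ we have $r_i\le2u_i^{1/8}\le2L^{1/8}$.

A text position is an \emph{$i$-anchor} if some element of $S$ lies at or after
it, and the distance to the first such element is a multiple of $g_i$. The
number of $i$-anchors is
\begin{equation}
\label{eq:anchors}
N_i\le n/g_i+|S|.
\end{equation}
Let $\mu$ be the offset of the first marker in $P$. The \emph{$i$-th core} of
$P$ is $C_i=P[x_i\dd y_i)$, where
\[
x_i=\mu\bmod g_i,\qquad y_i=m-\bigl((m-\mu)\bmod g_i\bigr).
\]
Each core contains the next, and $C_K$ is empty, hence common. The core $C_0$ is
rare, for otherwise $P$ would be in $\D$.

Suppose that $P$ occurs at $a$. A marker starting in $[a\dd a+\mu)$ would lie
inside this occurrence, so $a+\mu$ is the first element of $S$ at or after $a$.
Therefore
\begin{equation}
\label{eq:first}
\text{$a+x_i$ is the first $i$-anchor at or after $a$.}
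\end{equation}

\subsection{The search}

For a rare string $Q$, let $F(Q)$ be the length of its shortest rare prefix.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Using $\D$, binary search for the $i<K$ such that $C_i$ is rare and
$C_{i+1}$ is common.
\item Set $z\leftarrow x_i+F(C_i)$.
\item While $i>0$, set $i\leftarrow\lfloor i/2\rfloor$ and then
$z\leftarrow x_i+F(P[x_i\dd z))$.
\item Return $U=P[x_0\dd z)$.
\end{enumerate}
After each assignment to $z$, the string $P[x_i\dd z)$ is the shortest rare
prefix of $P[x_i\dd m)$. Indeed, decreasing $i$ extends this string to the left,
so the next argument of $F$ is again rare. Thus, writing $P=XP'$ with
$|X|=x_0<s$, the algorithm returns the shortest rare prefix of $P'$.

\subsection{Space and time}

We store $F$ only on the arguments that Algorithm~1 uses for some pattern. There
may be about $nL$ patterns, but they produce far fewer arguments.

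\begin{lemma}
\label{lem:keys}
Algorithm~1 evaluates $F$ on $O(n/s)$ distinct strings, over all patterns.
\end{lemma}
\begin{proof}
Consider step~2 for a fixed $i$, and write $g=g_i$, $r=r_i$ and $G=rg$. For a
pattern occurring at $a$, put
\[
\alpha=a+x_i,\qquad\beta=a+y_i,\qquad\gamma=a+x_{i+1}.
\]
The argument is $T[\alpha\dd\beta)$. We count the pairs $(\alpha,\beta)$ that
can go with a given $(i+1)$-anchor $\gamma$.

Both $\alpha$ and $\beta$ are congruent to $\gamma$ modulo $g$. Since
$\gamma-G<\alpha\le\gamma$, there are at most $r$ choices of $\alpha$. Let
$\gamma'$ be the $(i+1)$-anchor preceding $\gamma$; if there is none, read
$e(\gamma')$ as $0$. By~\eqref{eq:first} we have $\gamma'<\alpha$. As $C_i$ is
rare, $\beta\ge e(\alpha)\ge e(\gamma')$. As $C_{i+1}$ is common,
$a+y_{i+1}<e(\gamma)$, and so $\beta<e(\gamma)+G$. The number of pairs is
therefore at most
\[
r\Bigl(\frac{e(\gamma)-e(\gamma')+G}{g}+1\Bigr)
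\le\frac rg\bigl(e(\gamma)-e(\gamma')\bigr)+2r^2.
\]
When we sum over $\gamma$, the differences telescope. By~\eqref{eq:anchors} the
sum is at most
\[
\frac{r(n+1)}g+2r^2\Bigl(\frac nG+|S|\Bigr)
=O\Bigl(\frac ns\,u_i^{-7/8}+\frac n{\sqrt{\log n}}\Bigr).
\]
Since $u_i\ge2^i$, the total over $i<K$ is $O(n/s)$.

Now consider step~3, as it passes from $i$ to $i'=\lfloor i/2\rfloor$. The
argument is $T[\alpha'\dd e(\alpha))$, where $\alpha'$ is an $i'$-anchor and,
by~\eqref{eq:first}, $\alpha$ is the first $i$-anchor at or after $\alpha'$. It
is determined by $i$ and $\alpha'$. The number of such arguments is at most
$\sum_{i<K}N_{\lfloor i/2\rfloor}=O(n/s+K|S|)=O(n/s)$.
\end{proof}

The stored values have $O(\log L)=O(s)$ bits, so $F$ occupies $O(n)$ bits. Once
$\mu$ and the prefix residues are known, each access to $\D$ or $F$ takes
constant time. Algorithm~1 thus runs in time $O(m/w+\lf)$.

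\section{Range location}
\label{sec:range}

A \emph{head} is a rare string $T[\alpha\dd e(\alpha))$ of length at most $L$,
where $\alpha$ is a $0$-anchor. The output of Algorithm~1 is a head. The
\emph{bucket} of a head is the list of its occurrences, sorted by the suffixes
starting there. It has fewer than $Z$ elements.

A head contains a marker, so all its occurrences are $0$-anchors. No head is a
proper prefix of another, so buckets are disjoint. Their total size is therefore
$O(n/s)$, and we can afford $O(\log L)$ bits per element. A head without its
last bit is common, so each head has an entry in $\D$, which points to its
bucket. Pointers within a bucket take $O(\log L)$ bits.

\begin{lemma}
\label{lem:bucket}
With $O(\log L)$ bits per element, we can find in time $O(1+m/w)$ the interval
of the bucket of $U$ formed by the occurrences of $P'$.
\end{lemma}
\begin{proof}
Consider the substrings of $T$ of length at most $L$ that start with $U$. Call
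one a \emph{name} if it is $U$, or if it has fewer occurrences than the string
obtained by deleting its last bit. The longest name that is a prefix of $P'$ has
the same occurrences as $P'$. It suffices to find this name, and to store an
interval for each name.

The occurrence sets of the names are distinct, nonempty, and pairwise nested or
disjoint. So there are fewer than $2\occ(U)$ names. Under the prefix order they
form a tree in which each node has at most two children. Any connected part with
$\nu\ge2$ nodes has an edge whose removal leaves at most $(2\nu+1)/3$ nodes on
each side. Testing whether the lower end of this edge is a prefix of $P'$ tells
which side contains the answer. This gives a decision tree with $O(\occ(U))$
nodes and depth $O(\log Z)$.

To describe a test in $O(\log L)$ bits, take the field with $2L^2Z^2$ elements
and put $\psi(Q)=\sum_jQ[j]\xi^j$. Among the substrings under consideration there
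are at most $LZ^2$ pairs of equal length, and each pair collides for fewer than
$L$ values of $\xi$. We store with the bucket a value $\xi$ for which none
collides. Then a name $Q$ is a prefix of $P'$ if and only if $|Q|\le|P'|$ and
$\psi(P'[0\dd|Q|))=\psi(Q)$.

Cut the decision tree into pieces of height at most
$\lfloor(\log\log n)/2\rfloor$, cutting at the multiples of this height. A search
crosses $O(1)$ pieces. A piece has fewer than $\sqrt{\log n}$ tests, so it is
written, with its outgoing pointers, in $o(\log n)$ bits. To cross it, split $P'$
into chunks of $\tau$ bits. A table indexed by $\xi$, the piece, a chunk and its
number returns the contributions of that chunk to all the values
$\psi(P'[0\dd|Q|))$ needed by the piece. These vectors have $o(\log n)$ bits, and
we add them by exclusive or. A second table, indexed by the piece, the sum and
$|P'|$, selects the outgoing pointer. All buckets share both tables.
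\end{proof}

It remains to account for $X$. Let $\cnt(i,j,X)$ be the number of bucket
elements with index in $[i\dd j)$ that are preceded in $T$ by $X$.

\begin{lemma}
\label{lem:count}
With $O(\log L)$ bits per element, $\cnt(i,j,X)$ can be computed in constant time
for every $X$ of length less than $s$. So can the index of the counted element
that is leftmost in $T$, and that of the rightmost one.
\end{lemma}
\begin{proof}
Each element stores the (up to) $s$ bits before it, and its rank in the bucket by
text position. Group the elements in blocks of $\lceil\sqrt{\log n}\rceil$. A
block has $o(\log n)$ bits, so tables answer queries inside it. If there are
several blocks, make them the leaves of a balanced tree of degree
$\lceil\log^{1/8}n\rceil$, which has constant height. Each internal node stores
the answers, with the ranks of the two extreme elements, for every run of
consecutive children and every $X$. This takes
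$O(\log^{3/8}n\log L)=o(\sqrt{\log n})$ bits per node. A query combines $O(1)$
stored answers with at most two queries inside blocks.
\end{proof}

The string $XU$ belongs to $\D$; let $\rho$ be the start of its range. The
suffixes starting with $XU$ are obtained by prepending $X$ to the suffixes of
the bucket that are preceded by $X$, and this preserves their order. If
$[i\dd j)$ is the interval of Lemma~\ref{lem:bucket}, the range of $P$ is
therefore
\begin{equation}
\label{eq:range}
[\,\rho+\cnt(0,i,X)\dd\rho+\cnt(0,j,X)\,).
\end{equation}
Lemma~\ref{lem:count} also identifies the bucket element $\alpha=a+|X|$, where
$a$ is the leftmost occurrence of $P$. We do not learn the number $\alpha$, but
we can read any data stored with that element.

\section{Witnesses}
\label{sec:witness}

We now add data that certify an occurrence. Fix an integer $H$ with
$s\le2^H\le L$.

The \emph{sum} of a window $[x\dd y)$ is $x+y$. A \emph{border window} is a rare
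window $[x\dd y)$ of length at most $L$ such that $[x+1\dd y-1)$ is common.
Windows with equal sums are nested, so each sum has at most one border window.

For each border window whose sum is divisible by $s$ we store a \emph{record}.
Its \emph{height} is the largest $h\le H$ such that $2^h$ divides the sum. The
record holds two \emph{margins}: the $2^h+s$ bits before the window and the
$2^h+s$ bits after it, or fewer at the ends of $T$.

The string in a border window belongs to $\D$, and its entry points to an array
of pointers to its records. There are fewer than $Z$ of them, of $O(L)$ bits
each, so indices and pointers take $O(\log L)$ bits. At most $2n/2^h$ records
have height $h$, and each takes $O(2^h)$ bits because $2^h\ge s$. Each height
thus costs $O(n)$ bits.

Next, consider a bucket element $\alpha$ and an integer $h$ with
$\log s\le h\le H$. Among the rare windows $[x\dd y)\subseteq[\alpha\dd\alpha+L)$
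whose sum is divisible by $2^h$, choose one with least $y$, and then with least
$x$. Call it $W_h$, if it exists. It is a border window, since otherwise
$[x+1\dd y-1)$ would have been preferred. Its record has height at least $h$.
With $\alpha$ we store $x-\alpha$, $y-\alpha$ and the index of that record in its
array. Again each $h$ costs $O(n)$ bits, so this section uses
\begin{equation}
\label{eq:space}
O\bigl(n\,(H-\log s+1)\bigr)\text{ bits.}
\end{equation}

\begin{lemma}
\label{lem:witness}
Let $P=XP'$ occupy the window $[a\dd b)$, and let $\alpha=a+|X|$. Some $W_h$ is
contained in $[\alpha\dd b)$. Let $W_h=[x\dd y)$ be the one with greatest $h$.
Its left margin contains $T[a\dd x)$. If $h<H$ or $2^H=L$, its right margin
contains $T[y\dd b)$.
\end{lemma}
\begin{proof}
The window $[\alpha\dd b-s)$ is rare, since otherwise $P\in\D$. One of its
extensions to the right within $[\alpha\dd b)$ has sum divisible by $s$. Hence
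$W_{\log s}$ exists and ends by $b$.

If $x-\alpha\ge2^h$, the rare window $[x-2^h\dd y)$ would have been preferred to
$W_h$. So $x-a<2^h+s$.

Suppose that $h<H$ and $b-y\ge2^h$. One of the rare windows $[x\dd y)$ and
$[x\dd y+2^h)$ has sum divisible by $2^{h+1}$. Then $W_{h+1}$ exists and ends by
$b$, against the choice of $h$. Finally, if $h=H$ and $2^H=L$, then
$b-y\le m\le2^h$.
\end{proof}

The data stored with $\alpha$ have $O(\log^2L)=o(\log n)$ bits, so a table
selects this $W_h$ from $|P'|$. The stored offsets tell which part of $P$ lies in
it. We look up that part in $\D$ and follow the stored index to the record, which
we call the \emph{witness} of $P$.

\section{Putting it all together}
\label{sec:main}

The following statements hold for every text, and their time bounds hold in the
worst case.

\begin{theorem}
\label{thm:weak}
There is a deterministic index of $O(n\log\sigma)$ bits that, given a pattern of
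length $m$ occurring in the text, returns its range in time
$O(m/\log_\sigma n+\lf)$.
\end{theorem}
\begin{proof}
Section~\ref{sec:tools} reduces the problem to a binary text, and handles the
patterns that are longer than $L$ or belong to $\D$. For the others, run
Algorithm~1, apply Lemmas~\ref{lem:bucket} and~\ref{lem:count}, and
return~\eqref{eq:range}. The function $F$ and the buckets take $O(n)$ bits, and
$\D$ and the tables take $o(n)$.
\end{proof}

This search, followed by the retrieval of a witness, can be run on any pattern
within the same time bound. We let it answer ``absent'' as soon as something
happens that is impossible for an occurring pattern: a marker, dictionary entry,
bucket or record is missing, an offset is out of bounds, or the range is empty.
Such an answer is always correct. If the search gets through, it reaches a
genuine record, although for an absent pattern that record may be unrelated to
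$P$.

\begin{theorem}
\label{thm:exact}
There is a deterministic index of $O(n\log\sigma\log\log n)$ bits that returns
the range of any pattern, or reports that it is absent, in time
$O(m/\log_\sigma n+\lf)$.
\end{theorem}
\begin{proof}
Take $2^H=L$ in~\eqref{eq:space}. After finding a witness, compare $P$ with the
concatenation of its left margin, its string in $\D$ and its right margin,
aligned by the stored offsets. This takes time $O(1+m/w)$. If $P$ occurs, all its
bits are matched, by Lemma~\ref{lem:witness}. Conversely, if all its bits are
matched then $P$ occurs, because the concatenation is a substring of $T$. In that
case the range found is correct by Theorem~\ref{thm:weak}.
\end{proof}

\begin{theorem}
\label{thm:mc}
Let $k$ be an integer with $\log\log n\le k\le\log n$. There is a randomised index
of
\[
O\Bigl(n\log\sigma\cdot\log\frac{2k}{\log\log n}\Bigr)
\]
bits, with query time $O(m/\log_\sigma n+\lf)$, that always returns the range of
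an occurring pattern, and recognises each absent pattern with probability at
least $1-2^{-k}$. In particular, $O(n\log\sigma)$ bits suffice for error
probability $1/\log^cn$, for any constant $c$.
\end{theorem}
\begin{proof}
Take $H=\lceil\log k\rceil$. Build the index and the witnesses for $T$, and
separately for its reversal. The second copy is queried with the reversal of $P$,
computed by tables, and uses rightmost occurrences instead of leftmost ones. Thus
both copies refer to the same occurrence $[a\dd b)$ of an occurring pattern.

Choose $q$ uniformly among the first $2^kL$ primes, and let
$\Phi(v)=\val(T[0\dd v))\bmod q$. Each margin of a record of height $H$, in either
copy, corresponds to a window of $T$. If that window starts at $v$, we store
$v\bmod q$ and $\Phi(v)$. This adds $O(k)$ bits to each of $O(n/k)$ records. The
margin has $O(k)=O(w)$ bits, so the same two residues for any position from its
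start to its end follow in constant time.

If either copy finds its pattern in its dictionary, or answers ``absent'', we
know whether $P$ occurs. The same holds if either copy selects some $W_h$ with
$h<H$, by the comparison of Theorem~\ref{thm:exact}. Otherwise, the stored offsets
designate a position $a$ in the left margin of the first witness as the start of
$P$. Likewise the second witness designates a position $b$ of $T$ as its end. If
$P$ occurs, Lemma~\ref{lem:witness} shows that these positions lie within the
margins and are the true ones. We answer ``absent'' unless they lie within the
margins and
\[
b-a\equiv m,\qquad\Phi(b)-2^m\Phi(a)\equiv\val(P)\pmod q.
\]
The test takes time $O(1+m/w)$, and an occurring pattern passes it.

Let $P$ be absent. The positions $a$ and $b$ do not depend on $q$. If $b-a\ne m$,
the first congruence requires $q$ to divide a fixed nonzero integer of absolute
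value at most $2n$. If $b-a=m$, the second requires $q$ to divide
$\val(T[a\dd b))-\val(P)$, which is nonzero and has absolute value below $2^L$.
In either case at most $L$ of the $2^kL$ primes let $P$ pass.
\end{proof}

\section{A lower bound}

Theorem~\ref{thm:mc} pays a factor of about $\log(k/\log\log n)$ in space for
error probability $2^{-k}$. The same quantity appears in a lower bound, which
holds in the cell-probe model with cells of $w=\Theta(\log n)$ bits. The proof is
in Appendix~\ref{app:lower}.

\begin{theorem}
\label{thm:lower}
Let $B\ge2$, $t\ge1$ and $1\le k\le\log n$ be integers. Suppose that a randomised
structure stores any binary text of length $n$ in $Bn$ bits, and answers queries
of length at most $2\lceil\log n\rceil$ with $t$ probes. Suppose that it always
accepts an occurring pattern, and accepts each absent pattern with probability at
most $2^{-k}$. Then, for an absolute constant $C$,
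\[
(CB)^{t+1}\ge\log\frac k{\log\log n}.
\]
\end{theorem}

An index of $O(n)$ bits that is exact, or has one-sided error
$2^{-\log^\epsilon n}$, thus needs $\Omega(\log\log\log n)$ probes on patterns of
$O(1)$ words. So in compact space weak search is strictly faster than exact
search, and the space in Theorem~\ref{thm:exact} cannot be lowered to $O(n)$ bits
for binary texts.

\section{Applications}

\subsection{Reporting without errors}

Store the packed text, a compact suffix array with access time
$O(\log^\epsilon n)$ for some $\epsilon<1$, and the index of Theorem~\ref{thm:mc}
with $k=\lceil\log\log n\rceil$. When the index returns a range, fetch its first
suffix array entry and compare $P$ with the text. If they agree, report the whole
range; otherwise $P$ is absent.

An absent pattern causes a suffix array access with probability at most
$1/\log n$. We obtain an index of $O(n\log\sigma)$ bits that never errs and
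reports all occurrences in expected time
\[
O(m/\log_\sigma n+\lf+\occ(P)\log^\epsilon n).
\]
The expectation is over the choice of $q$, for each fixed pattern.

\subsection{Two prefix conditions}

Consider a list of pairs of nonempty binary strings of total length $n$. A query
$(P_1,P_2)$ asks how many pairs $(V_1,V_2)$ have $P_1$ as a prefix of $V_1$ and
$P_2$ as a prefix of $V_2$. Concatenate the strings $\overline{V_1}\#V_2\$$, where
the bar denotes reversal and $\#$, $\$$ are new symbols. The answer is the number
of occurrences of $\overline{P_1}\#P_2$.

Queries therefore take time $O((|P_1|+|P_2|)/w+\lf)$. With $O(n)$ bits, positive
counts are exact and a zero count is misreported with probability at most
$1/\log^cn$. With $O(n\log\log n)$ bits all counts are exact.

\section{Conclusions}

In compact space, the range of an occurring pattern can be found within an
additive $O(\lf)$ of the time needed to read it. Two questions remain open. We do
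not know whether this term can be made constant, and we have no superconstant
lower bound for weak search. For exact counting in compact space, we leave a gap
between $\Omega(\log\log\log n)$ and $O(\log^\epsilon n)$.

\appendix

\section{Proof of Theorem~\ref{thm:lower}}
\label{app:lower}

We show that if the inequality failed, a small sample of the memory would compress
a constant fraction of all texts. Notation in this appendix is local. Put
$d=\lceil\log n\rceil$ and $j_0=\lceil40\log w\rceil$.

A \emph{catalogue} is a family of sets $E_h\subseteq\{0,1\}^{d+h}$, for
$j_0\le h\le d$, with $|E_h|\le2^{d+h/2}$. It \emph{covers} the positions of an
interval $[a\dd a+h)$ if $T[a\dd a+d+h)\in E_h$.

\begin{lemma}
\label{lem:compress}
Given at most $2^{n/100}$ catalogues, only $o(2^n)$ texts have $n/2$ or more
positions covered by a single one of them.
\end{lemma}
\begin{proof}
In a uniformly random text, two different windows of length $d$ hold the same
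string with probability $2^{-d}$, even if they overlap. So
$\sum_{|Q|=d}\occ(Q)^2$ has mean at most $2n$. We discard the $o(2^n)$ texts for
which it exceeds $wn$.

Fix a catalogue. A string of length $d$ is \emph{crowded} for $h$ if it is a prefix
of more than $2^{3h/4}$ members of $E_h$. At most $2^{d-h/4}\le2n/w^{10}$ strings
are crowded for $h$. By the Cauchy--Schwarz inequality they have at most $2n/w^4$
occurrences. Over all $h$, the covered intervals that start at such occurrences
contain $O(d^2n/w^4)=o(n)$ positions.

Every finite family of intervals has a disjoint subfamily covering half of its
union. So if $n/2$ positions are covered, there are disjoint covered intervals, of
total length at least $n/5$, none of which starts with a string crowded for its
length. There are at most $n/j_0$ of them, so their endpoints can be chosen in
$2^{o(n)}$ ways.

Given the endpoints, write the text from left to right. For each interval
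$[a\dd a+h)$, the bits $T[a+d\dd a+d+h)$ have at most $2^{3h/4}$ possible values
given the earlier bits. This leaves at most $2^{n-n/20}$ texts. Summing over
endpoints and catalogues gives $o(2^n)$.
\end{proof}

\paragraph{Parameters.}
Let
\[
\delta=\frac1{1000B},\qquad\pi=\delta^t,\qquad J=\frac{60}\pi,\qquad
A=\frac{400J}\pi,\qquad j_i=j_0A^i.
\]
We prove that $j_J>k$. This gives
$\log(k/j_0)<J\log A=O((1000B)^t\,t\log B)$, and the theorem follows.

Suppose instead that $j_J\le k$. Then $B$, $t$ and $J$ are $O(\log w)$, and the
number of cells $N=\lceil Bn/w\rceil$ is $o(n)$. We call $j_0,\dots,j_{J-1}$ the
\emph{scales}.

Fix a text. For a scale $j$, the expected number of accepted strings of length
$d+j$ is at most $n+2^{d+j-k}\le2^{d+1}$. With probability $1-o(1)$ over the coins
of the structure, this number is at most $w2^d$ at every scale. Fix such coins.

\paragraph{The message.}
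A cell is \emph{heavy} if, for some scale $j$, more than $2^{2j}$ strings of length
$d+j$ probe it. Otherwise it is \emph{light}. There are at most
$Jt2^{d-j_0}=o(n/w)$ heavy cells.

Sample each light cell independently with probability $\delta$. The \emph{message}
tells which cells are heavy and which are sampled, and gives their contents. With
probability at least $3/4$, at most $4\delta N$ cells are sampled. The number of
messages of this size is at most $3^N2^{n/250+o(n)}\le2^{n/100}$.

A query \emph{reaches} a cell if it probes that cell and all its earlier probes go
to cells whose contents are in the message. Let $E_h$ consist of the strings $Y$ of
length $d+h$ that satisfy one of two conditions:
\begin{enumerate}
\item $h$ is a scale, and $Y$ is accepted using only cells of the message;
\item for some scale $j\le h/10$, the prefix and the suffix of $Y$ of length $d+j$
reach a common light cell.
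\end{enumerate}
These sets are determined by the coins and the message.

At most $w2^d$ strings satisfy the first condition. In the second, the prefix and
the suffix determine $Y$, since $h\le d$. There are $2^{d+j}$ prefixes, at most $t$
cells for each, and at most $2^{2j}$ suffixes for each light cell. As
$2^{h/5}\ge w^8$,
\[
|E_h|\le w2^d+Jt\,2^{d+3h/10}\le2^{d+h/2}.
\]
So these sets form a catalogue.

\paragraph{One block.}
Divide $[0\dd n-d)$ into blocks of length $j_J$, dropping the remainder. Divide
each block of length $j_{i+1}$ recursively into $A$ children of length $j_i$. The
\emph{query} of a block $[a\dd a+j)$ is $T[a\dd a+d+j)$. It occurs in $T$, so it is
accepted.

Fix a block with children, and select every tenth child. Run the queries of the
$A/10$ selected children one after another, revealing whether a light cell is
sampled only when it is first reached. Stop a query in the first of these events:
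\begin{itemize}
\item It finishes. Its block is then covered, by the first condition.
\item It reaches a light cell reached by an earlier selected child. The interval
spanning both children is then covered, by the second condition.
\item It reaches a new light cell that is not sampled.
\end{itemize}
Each query meets at most $t$ new cells. Whatever happened before, it therefore
avoids the last event with probability at least $\pi$. The number of covered
children thus dominates a binomial variable of mean $\pi A/10=40J$.

Call the block \emph{good} if at least $\pi A/20$ of its children are covered. By
Chebyshev's inequality, it fails to be good with probability at most $1/(10J)$.

\paragraph{All blocks.}
Each position lies in $J$ blocks with children, so with probability at least $9/10$
all of them are good. For any outcome of the sampling, consider the positions that
lie only in good blocks and in no covered child. Descending one level at a time
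shows that their fraction is at most $(1-\pi/20)^J\le\exp(-3)<0.05$.

The expected uncovered fraction is thus at most $0.15$. With probability at least
$2/3$ it is at most $0.45$, and then $n/2$ positions are covered.

For every text, then, the coins and the sample yield a short message whose
catalogue covers $n/2$ positions with probability at least
$2/3-1/4-o(1)>1/3$. By averaging, some fixed coins admit such a message for a third
of all texts. For these coins there are at most $2^{n/100}$ catalogues, which
contradicts Lemma~\ref{lem:compress}.\qed

\end{document}
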